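\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\del}{\backslash}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\agde}{\AG(2,3)\del e}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\si}{\operatorname{si}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title[The excluded minors for near-regularity]
{A short proof of the excluded-minor theorem for near-regular matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Geelen, whose proof was published by Hall, Mayhew, and Van
Zwam, lists the ten excluded minors for near-regular matroids. We give
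a short proof that uses neither blocking sequences nor the
excluded-minor theorem for $\GF(4)$.
\end{abstract}

\maketitle

\section{Introduction}

The near-regular matroids are those that can be represented over every
field with at least three elements. They lie between the regular and
the ternary matroids, and are central to Whittle's
classification~\cite{Whi97} of the ternary matroids that are
representable over other fields. For ternary matroids the excluded
minors are classical.

\begin{thm}[Reid; Bixby~\cite{Bix79}; Seymour~\cite{Sey79}]
\label{ternary}
A matroid is ternary if and only if none of its minors is isomorphic to
$U_{2,5}$, $U_{3,5}$, $F_7$, or $F_7^*$.
\end{thm}

The corresponding result for near-regular matroids is due to Geelen.
In its statement, $\Delta(\agde)$ is the result of a $\Delta$-$Y$
operation on any triangle of $\agde$.

\begin{thm}[Geelen; Hall, Mayhew, and Van Zwam~\cite{HMZ}]
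\label{main}
Up to isomorphism, the class of near-regular matroids has exactly ten
excluded minors:
\begin{gather*}
U_{2,5},\quad U_{3,5},\quad F_7,\quad F_7^*,\quad F_7^-,\quad (F_7^-)^*,\\
\agde,\quad (\agde)^*,\quad \Delta(\agde),\quad P_8.
\end{gather*}
\end{thm}

The only earlier proof known to us is the one in~\cite{HMZ}. It assumes
the excluded-minor theorem for $\GF(4)$ of Geelen, Gerards, and
Kapoor~\cite{GGK}, together with their theorem on deletion pairs, and
then adapts their long analysis of blocking sequences. Mayhew, Whittle,
and Van Zwam~\cite{MWZ} show by other means that the list is finite.
The theory of foundations~\cite{BL20,BJL} gives new derivations of the
lists for regular and ternary matroids.

The proof below uses no result from~\cite{GGK} or~\cite{HMZ}. Apart from
Theorem~\ref{ternary} and textbook material, the results it quotes are
stated in Section~\ref{prelim}.

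Here is an outline. The main task is to show that an excluded minor $M$
has at most eight elements. We choose two elements $u$ and $v$, and
build a $\GF(8)$-representable matroid $N$ with $N\del u=M\del u$ and
$N\del v=M\del v$. Then $N\ne M$, and we look for a third element whose
removal keeps the two matroids different, although uniqueness of
representations forces them to become equal. The obstacle is that
removing two elements from $M$ can create a $2$-separation, and
uniqueness then fails. Blocking sequences are used in~\cite{GGK,HMZ} to
avoid such separations.

We show instead that these separations do no harm. Suppose that
representations of $M\del v$ and $M/w$ agree on one side of a
$2$-separation of $M\del v/w$ and disagree on the other. By an exchange
argument (Lemma~\ref{slide}), each side can be shrunk to three elements
in such a way that $v$ and $w$ each still connect the two sides. The
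resulting eight-element minor is not near-regular, which is impossible
if $M$ is larger. After this has been established in
Section~\ref{connectivity}, the third element need only be chosen to
keep $M\del\{u,v\}$ connected and nonbinary. This is easily done in
Section~\ref{reduction}. Section~\ref{conclusion} identifies the small
excluded minors.

Several ideas are borrowed. The companion matroid $N$ and the
shortening of a cycle in Claim~\ref{square} come
from~\cite{GGK,HMZ}. Section~\ref{unique} is a variant of Kahn's
uniqueness theorem~\cite{Kahn} and of its analogue in~\cite{HMZ}.
Lemma~\ref{slide} is in the spirit of Seymour's theorem~\cite{Sey81} on
pairs of elements in $U_{2,4}$-minors, and of the way such minors are
moved along blocking sequences in~\cite{GGK}. Removing the triads of an
excluded minor by $Y$-$\Delta$ operations is a device of Brettell,
Clark, Oxley, Semple, and Whittle~\cite{BCOSW}. The final division into
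cases follows~\cite{HMZ}. For terminology and standard facts we refer to
Oxley~\cite{Oxley}.

\section{Preliminaries}\label{prelim}

\subsection{Representations}
Unless another field is named, a \emph{representation} is over
$\GF(8)$. Two representations are \emph{equivalent} if they differ by a
linear isomorphism and by scaling individual vectors. Field
automorphisms are not allowed. We write $\spn{X}$ for the linear span of
$X$.

A \emph{$U_{2,4}$-minor} of a matroid $K$ always means a specific one.
It is given by a pair $T=(J,Q)$ of disjoint sets, where $J$ is
independent of size $r(K)-2$ and $(K/J)|Q\cong U_{2,4}$. The
\emph{elements} of $T$ are those of $Q$. A representation of $K$
induces one of $T$, which is determined up to equivalence by its
cross-ratio. Two representations \emph{agree on} $T$ if they give it the
same cross-ratio.

\subsection{Near-regular matroids}
Let $\alpha$ be an indeterminate, and let $\mathbb{G}$ be the group
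$\{\pm\alpha^i(1-\alpha)^j : i,j\in\mathbb{Z}\}$.

\begin{thm}[Whittle~{\cite[Theorem~1.4]{Whi97}}]\label{whittle}
Each of the following conditions is equivalent to near-regularity of a
matroid $K$.
\begin{enumerate}[\rm (i)]
\item $K$ is representable over $\GF(3)$ and over $\GF(8)$.
\item $K$ is represented over $\mathbb{Q}(\alpha)$ by a matrix whose
nonzero subdeterminants lie in $\mathbb{G}$.
\end{enumerate}
\end{thm}

We also use the fact (see~\cite[Section~4]{PZ}) that if $x$ and $1-x$
both lie in $\mathbb{G}$, then $x$ is one of
\begin{equation}\label{six}
\alpha,\quad 1-\alpha,\quad \frac1\alpha,\quad \frac1{1-\alpha},\quad
\frac{\alpha}{\alpha-1},\quad \frac{\alpha-1}{\alpha}.
\end{equation}

\begin{lem}\label{prescribe}
Let $T$ be a $U_{2,4}$-minor of a near-regular matroid $K$. Every
member of $\GF(8)-\{0,1\}$ is the cross-ratio of $T$ in some
representation of $K$.
\end{lem}

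\begin{proof}
Take a matrix as in Theorem~\ref{whittle}(ii), and let $x$ be the
cross-ratio of $T$. Up to sign, $x$ and $1-x$ are quotients of products
of nonzero subdeterminants, so $x$ appears in~\eqref{six}. Substituting
any member of $\GF(8)-\{0,1\}$ for $\alpha$ gives a representation of
$K$, and each function in~\eqref{six} permutes $\GF(8)-\{0,1\}$.
\end{proof}

Next we deal with rank three. Note that \emph{seven points of
$\PG(2,3)$ with no four collinear and with at least six three-point
lines form $F_7^-$}. Indeed, six such lines leave three pairs uncovered,
and each point is in an even number of these pairs. So the pairs lie in
one triple, and declaring that triple to be a line would give $F_7$.

\begin{lem}\label{plane}
Let $S\subseteq\PG(2,3)$ have no restriction isomorphic to $F_7^-$ or
$\agde$. Then $S$ is covered by two lines and a point, and its matroid
is near-regular.
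\end{lem}

\begin{proof}
Suppose first that $S$ contains a line $\ell$. If $S-\ell$ contains four
points with no three collinear, then their six connecting lines meet
$\ell$ in at most four points, so two pairs of them meet on $\ell$. The
four points and three points of $\ell$ then form $F_7^-$. Hence there
are no such four points, and $S-\ell$ is covered by a line and a point.

Suppose next that $S$ misses a line, so that $S\subseteq\AG(2,3)$. Then
$S$ omits two points of some affine line. The third point of that line
and the two parallel lines cover $S$.

In the remaining case, each of the thirteen lines meets $S$ in one, two,
or three points. Thus $s=|S|\le 9$. Summing $\binom k2-k+1$ over the
intersection sizes $k$ shows that there are $\binom s2-4s+13$
three-point lines. For $s=6,7,8,9$ this number is $4,6,9,13$. A point is
on at most $\lfloor (s-1)/2\rfloor$ such lines, which excludes $s=8$ and
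$s=9$. If $s=7$ we have $F_7^-$. If $s=6$ then three points are
collinear, so the required cover exists, as it does when $s\le 5$.

In suitable coordinates, $S$ is now contained in the set of points
\begin{equation}\label{eight}
(1,0,0),\quad (0,1,-1),\quad (t,1,0),\quad (t,0,1)\qquad (t\in\GF(3)).
\end{equation}
Letting $t$ range over three distinct elements of any other field gives
the same matroid.
\end{proof}

\subsection{Stabilizers and nonbinary minors}

\begin{thm}\label{stabilizer}
Two representations of a $3$-connected ternary matroid $K$ are
equivalent if $K$ is binary, or if they agree on some $U_{2,4}$-minor of
$K$.
\end{thm}

The binary case is due to Brylawski and Lucas~\cite{BL76}. The other
case is Whittle's Stabilizer Theorem~\cite{Whi99} for $U_{2,4}$. The
finite check required by that theorem is vacuous here, since no ternary
five-element matroid is $3$-connected.

\begin{thm}[Bixby~\cite{Bix74}]\label{bixby}
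Each element of a connected nonbinary matroid is an element of a
$U_{2,4}$-minor.
\end{thm}

The next statement is Seymour's Splitter Theorem~\cite{Sey80}, applied
to a largest whirl minor. We count $U_{2,4}$ as the whirl of rank two.

\begin{thm}\label{splitter}
If $K$ is $3$-connected, nonbinary, and not a whirl, then some
single-element deletion or contraction of $K$ is $3$-connected and
nonbinary.
\end{thm}

\subsection{The $\Delta$-$Y$ operation}
Let $X$ be a coindependent set of $K$ with $K|X\cong U_{2,k}$, where
$k\ge3$. Oxley, Semple, and Vertigan~\cite{OSV} define a matroid
$\Delta_X(K)$ on $E(K)$, of rank $r(K)+k-2$. For $k=3$ this is the usual
$\Delta$-$Y$ operation: attach $M(K_4)$ along $X$ by generalized
parallel connection, and delete $X$. The dual operation
$\nabla_X(K)=(\Delta_X(K^*))^*$ is inverse to $\Delta_X$. We need only
$k=3$ and $k=4$.

\begin{thm}[Oxley, Semple, and Vertigan~\cite{OSV}]\label{exchange}
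The operations $\Delta_X$ and $\nabla_X$ take near-regular matroids to
near-regular matroids, and take excluded minors for near-regularity to
excluded minors for near-regularity.
\end{thm}

\section{Unique representations}\label{unique}

\begin{dfn}
A matroid is \emph{unstable} if it is a direct sum or a $2$-sum of two
nonbinary matroids, and is \emph{stable} otherwise.
\end{dfn}

Equivalently, $K$ is unstable if $E(K)$ has a partition $(Y,Z)$ with
$r(Y)+r(Z)\le r(K)+1$ in which each side contains at least three
elements of some $U_{2,4}$-minor.

A representation of a $2$-sum induces representations of both parts,
with the basepoint placed where the spans of the two sides meet. These
induced representations determine the original one up to equivalence,
because equivalences of the parts can be scaled to coincide on the
basepoint.

\begin{lem}\label{split}
Let $A$ and $A'$ be inequivalent representations of a ternary matroid
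$L$ that agree on some $U_{2,4}$-minor. Then either
\begin{enumerate}[\rm (i)]
\item $L$ is a direct sum of two nonbinary matroids; or
\item $L=L_1\oplus_2L_2$, where each $L_i$ has a $U_{2,4}$-minor $T_i$
with the basepoint as an element, and $A$ and $A'$ agree on $T_1$ but
not on $T_2$.
\end{enumerate}
In particular, $L$ is unstable.
\end{lem}

\begin{proof}
Decompose $L$ by direct sums and $2$-sums into $3$-connected pieces.
These are the vertices of a forest whose edges are the basepoints. A
$U_{2,4}$-minor of $L$ has at most one element on one side of each sum,
so it corresponds to a $U_{2,4}$-minor of a single piece, with the same
cross-ratio in every representation. By Theorem~\ref{stabilizer}, $A$
and $A'$ are therefore equivalent on some nonbinary piece $P_1$. They
are inequivalent on some other piece $P_2$. By the same theorem, $P_2$
is nonbinary, and they agree on none of its $U_{2,4}$-minors.

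If $P_1$ and $P_2$ lie in different trees, then (i) holds. Otherwise,
split $L$ at an edge $p$ of the path between them, so that $P_i$ is a
piece of $L_i$. By Theorem~\ref{bixby}, $P_i$ has a $U_{2,4}$-minor
using its basepoint on that path. Reduce each branch of $L_i$ at $P_i$
to a single element, retaining $p$. This yields the required minor
$T_i$ of $L_i$.
\end{proof}

\section{The setup}\label{setup}

From now on, \emph{excluded minor} means excluded minor for
near-regularity. The class of near-regular matroids is closed under
duality, direct sums, and $2$-sums. So excluded minors are
$3$-connected, and their duals are excluded minors. By
Theorem~\ref{ternary}, an excluded minor other than $U_{2,5}$,
$U_{3,5}$, $F_7$, and $F_7^*$ is ternary. By Theorem~\ref{whittle}, a
ternary excluded minor is not $\GF(8)$-representable, and in particular
is nonbinary.

\begin{lem}\label{pair}
Let $M$ be a $3$-connected nonbinary matroid with no triads and with
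$r^*(M)\ge4$. There is a coindependent pair $\{u,v\}$ such that
$M\del\{u,v\}$ is obtained from a $3$-connected nonbinary matroid by
zero or more series extensions.
\end{lem}

\begin{proof}
We first show that a $3$-connected nonbinary matroid $K$ of rank at
least three has an element $x$ for which $\si(K/x)$ is $3$-connected and
nonbinary. Let $K'$ be a minimal spanning restriction of $K$ that is
$3$-connected and nonbinary. If $K'$ is a whirl, let $x$ be a rim
element. Otherwise, Theorem~\ref{splitter} and minimality give an $x$
such that $K'/x$ is $3$-connected and nonbinary. In both cases
$\si(K/x)$ has a spanning restriction that is $3$-connected and
nonbinary, so it has these properties itself.

By the dual statement, some $\co(M\del u)$ is $3$-connected and
nonbinary. As $M$ has no triads, this matroid is $M\del u$. Apply the
dual statement to $M\del u$ to obtain $v$. Since $M\del u$ is
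$3$-connected, $M\del\{u,v\}$ has no coloops and has rank $r(M)$.
\end{proof}

\begin{lem}\label{companion}
Let $M$ be a ternary excluded minor, and let $u$ and $v$ satisfy the
conclusion of Lemma~\ref{pair}. There is a $\GF(8)$-representable
matroid $N\ne M$ of rank $r(M)$ with $N\del u=M\del u$ and
$N\del v=M\del v$.
\end{lem}

\begin{proof}
By Lemma~\ref{prescribe}, $M\del u$ and $M\del v$ have representations
that agree on a $U_{2,4}$-minor of $M\del\{u,v\}$. The last matroid is
stable, so by Lemma~\ref{split} we may assume that the representations
coincide on it. Their union represents $N$, and $N\neq M$ because $M$
has no representation.
\end{proof}

\section{Connectivity}\label{connectivity}

Let $L=L_1\oplus_2L_2$ be a ternary matroid, where $L_1$ and $L_2$ are
nonbinary and the basepoint is $p$. A $U_{2,4}$-minor $T=(J,Q)$ of $L_i$
is \emph{rooted} if $p\in Q$. In that case we write $S=Q-p$, and
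similarly $S'$ or $S_i$ for minors named $T'$ or $T_i$. Let $C_T$ be the
unique circuit of $L_i$ in $J\cup S$, and let
\[
D_T=E(L_i)-\cl_{L_i}(J\cup p).
\]
Both sets contain $S$ and avoid $p$. Thus $C_T$ is a circuit and $D_T$
is a cocircuit of $L$. Duality replaces $J$ by $E(L_i)-(J\cup Q)$, and
interchanges $C_T$ with $D_T$.

\begin{dfn}
A single-element extension $L^+$ of $L$ \emph{sees} $T$ if $D_T$ is not
a cocircuit of $L^+$. A single-element coextension $L^-$ of $L$
\emph{sees} $T$ if $C_T$ is not a circuit of $L^-$. Two
$U_{2,4}$-minors of $L_i$ are \emph{similar} if any two representations
of $L_i$ agree on both or on neither.
\end{dfn}

If $L^+$ is stable, its new element $v$ is not a coloop. It then sees
$T$ exactly when $v$ is not spanned by $E(L)-D_T$. The following lemma
is the heart of the proof.

\begin{lem}\label{slide}
Let $L^+$ be a stable ternary single-element extension of $L$, and let
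$T_0$ be a rooted minor of $L_1$. Then $L^+$ sees a rooted minor $T$ of
$L_1$ that is similar to $T_0$. If a single-element coextension $L^-$ of
$L$ sees $T_0$, then $T$ can be chosen so that $L^-$ sees it too.
\end{lem}

\begin{proof}
Regard $L^+$ as a set of vectors in a $\GF(3)$-space $V_1+V_2$, where
$V_i$ is spanned by $L_i$ and $V_1\cap V_2=\spn p$. Call a rooted minor
of $L_1$ \emph{admissible} if it is similar to $T_0$ and, when $L^-$ is
given, is seen by $L^-$. For an admissible $T=(J,Q)$ and for $j\in J$,
put
\[
H_T=\spn{J\cup p},\qquad H_{T,j}=\spn{(J-j)\cup S}.
\]
An \emph{exchange of $j$} replaces $T$ by an admissible $T'=(J',Q')$
such that
\[
J'=(J-j)\cup e\ \text{ for some } e\in D_T,
\qquad Q'\subseteq D_T\cup\{p,j\}.
\]

\begin{claim}\label{stuck}
If $j$ cannot be exchanged, then $H_{T,j}$ is a hyperplane of $V_1$
containing $D_T$.
\end{claim}

\begin{proof}
We work in the rank-three matroid $K=L_1/(J-j)$. Since $U_{3,5}$ is not
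ternary, $j$ is a coloop of $K|(Q\cup j)$ or is in series there with
some $e\in Q$. If $S$ spans $K$, then the latter holds with $e\in S$.
Swapping $j$ and $e$ changes neither $C_T$ nor the cross-ratio, so it is
an exchange.

Hence $S$ lies on a line $\ell$ of the ternary projective plane spanned
by $K$, and $j\notin\ell$. So $H_{T,j}$ is a hyperplane. The line $m$
through $j$ and $p$ avoids $S$, and therefore meets $\ell$ in its fourth
point. Suppose that the claim fails. Then some $z\in D_T$ lies on
neither $\ell$ nor $m$.

If $p\in\ell$, then $K|Q\cong U_{2,4}$. Contracting $z$ in place of $j$
changes neither $C_T$ nor the cross-ratio, and we have an exchange.

So $p\notin\ell$. The lines $zp$ and $zj$ meet $\ell$ in distinct points
off $m$, and these must be elements $s,s'\in S$. Let $e$ be the third
element of $S$. Then $K|(Q\cup\{j,z\})$ is a whirl, with triangles
$\{s,e,s'\}$, $\{z,p,s\}$, and $\{z,j,s'\}$. Contracting its rim element
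$e$ gives rooted minors
\[
T'=\bigl((J-j)\cup e,\{p,j,z,s\}\bigr),\qquad
T''=\bigl((J-j)\cup e,\{p,j,z,s'\}\bigr).
\]
Both are similar to $T$, by Theorem~\ref{stabilizer} applied to the
whirl. The circuits $C_{T'}$ and $C_{T''}$ are distinct, and lie in the
set $W=J\cup S\cup z$, which has nullity two in $L$. If both were
circuits of $L^-$, then $W$ would have nullity two in $L^-$ as well.
This would give $L^-|W=L|W$, so $C_T$ would be a circuit of $L^-$. Hence
$T'$ or $T''$ is admissible, and again $j$ can be exchanged.
\end{proof}

Let $\mathcal{T}$ be the set of minors obtainable from $T_0=(J_0,Q_0)$
by sequences of exchanges. Let $X$ be the set of elements that belong to
$J$ for every $(J,Q)\in\mathcal{T}$, and let
$Y=\bigcup_{T\in\mathcal{T}}D_T$.

Let $j\in X$. Then Claim~\ref{stuck} applies to $j$ in every
$T\in\mathcal{T}$. If an exchange takes $T$ to $T'$, then
$(J'-j)\cup S'\subseteq(J-j)\cup D_T$, so $H_{T',j}=H_{T,j}$. This
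hyperplane is thus the same for all $T\in\mathcal{T}$. It contains $Y$
and $X-j$, but not $j$. Intersecting these hyperplanes over $j\in X$
gives
\begin{equation}\label{rankY}
r(Y)\le\dim V_1-|X|.
\end{equation}

We also have
\begin{equation}\label{meet}
\bigcap_{T\in\mathcal{T}}H_T=\spn{X\cup p}.
\end{equation}
To see this, express a vector of the left side in the basis $J_0\cup p$
of $H_{T_0}$. If an exchange of $j$ takes $T$ to $T'$, then
$H_T\cap H_{T'}=\spn{(J-j)\cup p}$. By induction along any sequence of
exchanges, no element with a nonzero coefficient is ever exchanged. So
the vector lies in $\spn{X\cup p}$. The reverse inclusion is immediate.

Suppose that $L^+$ sees no member of $\mathcal{T}$. Write its new
element as $v_1+v_2$, with $v_i\in V_i$. For each $T\in\mathcal{T}$ this
vector lies in $H_T+V_2$, so $v_1\in H_T$. By~\eqref{meet}, every
element of $Z=E(L^+)-Y$ now lies in $\spn X+V_2$. With~\eqref{rankY},
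this gives
\[
r(Y)+r(Z)\le\dim V_1+\dim V_2=r(L^+)+1.
\]
But $Y$ contains $S_0$ and $Z$ contains $E(L_2)-p$. Hence $L^+$ is
unstable, a contradiction.
\end{proof}

\begin{lem}\label{bridge}
Suppose that a stable ternary extension $L^+$ of $L$ by $v$ sees rooted
minors $T_1$ of $L_1$ and $T_2$ of $L_2$. Then
\[
P=\bigl(L^+/(J_1\cup J_2)\bigr)\big|(S_1\cup S_2\cup v)
\]
has rank three, and any two representations of $P$ that agree on $T_1$
also agree on $T_2$.
\end{lem}

\begin{proof}
The matroid $P\del v$ is the $2$-sum of $T_1$ and $T_2$, so we may regard
these as $U_{2,4}$-minors of $P$. It consists of two disjoint
three-point lines $S_1$ and $S_2$ in a plane. The element $v$ is in that
plane, and is on neither line because $L^+$ sees both minors. So $P$ is
$3$-connected, and Theorem~\ref{stabilizer} applies.
\end{proof}

We draw two consequences for excluded minors. The first will let us
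assume that all single-element deletions and contractions are stable.

\begin{lem}\label{stable}
Let $M$ be a ternary excluded minor. If $M/w$ or $M\del w$ is unstable
for some $w$, then there are excluded minors with $|E(M)|$ elements of
ranks $r(M)-1$ and $r(M)+1$.
\end{lem}

\begin{proof}
The statement is self-dual, so assume that $M/w$ is unstable. Being
connected, it is a $2$-sum of connected nonbinary matroids $L_1$ and
$L_2$, with basepoint $p$, say. By Theorem~\ref{bixby} and the dual of
Lemma~\ref{slide}, the coextension $M$ sees a rooted minor $T_i$ of each
$L_i$.

Regard $M$ as a set of vectors over $\GF(3)$. Put $Y_i=E(L_i)-p$ and
$V_i=\spn{Y_i\cup w}$. Then $V_1\cap V_2$ is a projective line through
$w$. Let $\Lambda$ be the set of its four points, and let $K_i$ be the
ternary matroid obtained by adding these four points to $Y_i$.

Consider $M_1=(M/J_2)|(Y_1\cup w\cup S_2)$. As $J_2\cup p$ is
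independent in $L_2$, contracting $J_2$ leaves $V_1$ intact and turns
$V_2$ into a plane containing $\Lambda$. The set $S_2$ is a basis of
that plane, because $M$ sees $T_2$. Since $T_2\cong U_{2,4}$, no element
of $S_2$ lies on $\Lambda$, and no two are collinear with $w$. So the
three lines spanned by pairs from $S_2$ meet $\Lambda$ in the three
points of $\Lambda-w$, and these points form $M(K_4)$ with $S_2$. Thus
$M_1\cong\Delta_{\Lambda-w}(K_1)$. If $|Y_2|>3$, then $M_1$ is a proper
minor of $M$, and $K_1$ is near-regular by Theorem~\ref{exchange}.
Symmetrically, $K_2$ is near-regular if $|Y_1|>3$.

Suppose that both inequalities hold. By Lemma~\ref{prescribe}, $K_1$ and
$K_2$ have representations that coincide on $\Lambda$. Glue them so that
their spans meet only in $\spn\Lambda$ (compare~\cite{Bry}). For
$X_i\subseteq E(K_i)$, the ternary subspace $\spn{X_i}\cap\spn\Lambda$
is spanned by $\cl_{K_i}(X_i)\cap\Lambda$, since $\Lambda$ is a full
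line. Comparing ranks shows that the same is true over $\GF(8)$. Hence
$\dim(\spn{X_1}\cap\spn{X_2})$, and with it the rank of $X_1\cup X_2$,
is the same over both fields. So $M$ is $\GF(8)$-representable, a
contradiction.

We may therefore assume that $|Y_2|=3$, so $M=M_1$. By
Theorem~\ref{exchange}, $K_1$ is an excluded minor, and its rank is
$r(M)-1$. As $K_1$ is $3$-connected with at least seven elements,
$\Lambda$ is coindependent in it. So $\Delta_\Lambda(K_1)$ is an
excluded minor of rank $r(M)+1$.
\end{proof}

The second consequence takes the place of blocking sequences. Note that
it makes no assumption about the connectivity of $M'\del v$.

\begin{lem}\label{compatible}
Let $M$ be a ternary excluded minor with $|E(M)|\ge9$ and $r(M)\ge4$,
all of whose single-element deletions and contractions are stable. Let
$v$ and $w$ be distinct elements, and let $M'$ be $M/w$ or $M\del w$. If
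a representation $A$ of $M\del v$ and a representation $A'$ of $M'$
agree on some $U_{2,4}$-minor of $M'\del v$, then they induce equivalent
representations of $M'\del v$.
\end{lem}

\begin{proof}
Suppose not, and apply Lemma~\ref{split} to $L=M'\del v$. Outcome (i)
would make $M'$ unstable. So $L=L_1\oplus_2L_2$, with rooted minors
$T_1$ and $T_2$ such that $A$ and $A'$ agree on $T_1$ but not on $T_2$.
This remains true if either $T_i$ is replaced by a similar minor.

First let $M'=M/w$. Then $M/w$ is a stable extension of $L$, and
$M\del v$ is a stable coextension. By the dual of Lemma~\ref{slide}, we
may assume that $M\del v$ sees $T_1$ and $T_2$. By Lemma~\ref{slide}
itself, we may assume that $M/w$ sees them as well. The minor
\[
R=\bigl(M/(J_1\cup J_2)\bigr)\big|(S_1\cup S_2\cup\{v,w\})
\]
has eight elements, so it is near-regular. By Lemma~\ref{prescribe}, it
has a representation $A''$ that agrees with $A$ and $A'$ on $T_1$.
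Lemma~\ref{bridge}, with $P=R/w$, shows that $A''$ agrees with $A'$ on
$T_2$. Its dual, applied to $R\del v$, shows that $A''$ agrees with $A$
on $T_2$. This is a contradiction.

Now let $M'=M\del w$. By Lemma~\ref{slide}, we may assume that the
extension $M'$ of $L$ sees $T_1$ and $T_2$. Let $P$ be as in
Lemma~\ref{bridge}. Since $r(M')\ge4$, there is an element
$x\in J_1\cup J_2$. Then $P$ is a minor of both $M'$ and $M/x$. Choose a
representation $A''$ of $M/x$ that agrees with $A$ and $A'$ on $T_1$. By
Lemma~\ref{bridge}, it agrees with $A'$ on $T_2$. By the case already
proved, $A''$ and $A$ are equivalent on $M/x\del v$, so they too agree
on $T_2$. Again we have a contradiction.
\end{proof}

\section{The reduction}\label{reduction}

\begin{thm}\label{bound}
Every excluded minor has at most eight elements.
\end{thm}

\begin{proof}
Suppose that there is an excluded minor with $n\ge9$ elements. Among
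those with $n$ elements, choose $M$ of least rank. Then $M$ is ternary,
and $r^*(M)\ge r(M)\ge4$ by duality and Lemma~\ref{plane}. A
$Y$-$\Delta$ operation lowers the rank, so $M$ has no triads by
Theorem~\ref{exchange}. By Lemma~\ref{stable}, every single-element
deletion and contraction of $M$ is stable. Thus Lemma~\ref{compatible}
applies to $M$.

Take $u$, $v$, and $N$ from Lemmas~\ref{pair} and~\ref{companion}, fix a
representation $A$ of $N$, and put $M_0=M\del\{u,v\}$. By the
description in Lemma~\ref{pair}, $M_0/w$ is connected for every $w$, and
$M_0\del w$ is connected unless $w$ is in a series pair of $M_0$.

\begin{claim}\label{equal}
Let $w\in E(M_0)$. If $M_0/w$ is nonbinary, then $M/w=N/w$. If
$M_0\del w$ is connected and nonbinary, then $M\del w=N\del w$.
\end{claim}

\begin{proof}
Let $M'$, $N'$, and $M_0'$ be the results of removing $w$ in the stated
way. Choose a representation $A'$ of $M'$ that agrees with $A$ on a
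$U_{2,4}$-minor of $M_0'$. By Lemma~\ref{compatible}, $A$ and $A'$
induce equivalent representations of $M'\del u$, and also of
$M'\del v$. Since $M_0'$ is connected and spanning, the two linear
isomorphisms involved differ by a scalar. Either one is therefore an
equivalence on all of $E(M')$, and $M'=N'$.
\end{proof}

Some set $B'$ is a basis of exactly one of $M$ and $N$, and it must
contain $u$ and $v$. Let $F$ be the closure of $B'-\{u,v\}$ in $M_0$.
Then $F$ has rank $r(M)-2$, and for every basis $I$ of $F$, the set
$I\cup\{u,v\}$ is a basis of exactly one of $M$ and $N$. So the two
matroids remain different if we contract an element of $I$, or delete an
element of $E(M_0)-I$. Claim~\ref{equal} now gives the following.
\begin{enumerate}[(a)]
\item If $w\in F$, then $M_0/w$ is binary.
\item If $I$ is a basis of $F$, and $M_0\del w$ is nonbinary for some
$w\notin I$, then $w$ is in a series pair of $M_0$.
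\end{enumerate}

Extend a basis $I$ of $F$ to a basis $B=I\cup\{a,b\}$ of $M_0$. Consider
the reduced matrix of our representation of $M_0$, with rows $B$ and
columns $E(M_0)-B$. Its nonzero entries are the edges of a bipartite
graph on $E(M_0)$. The \emph{value} of an oriented cycle is the product
of the entries on its row-to-column edges, divided by the product of the
entries on its other edges. Call a cycle \emph{twisted} if its value is
not~$1$. If no cycle were twisted, we could scale all nonzero entries
to~$1$, and $M_0$ would be binary, since $\GF(8)$ has characteristic
two. Choose $I$, $B$, and a twisted cycle $Z$ so that $Z$ is as short as
possible.

\begin{claim}\label{square}
$Z$ has length four.
\end{claim}

\begin{proof}
Suppose that $Z$ is longer. A chord would split it into two shorter
cycles, one of them twisted, so $Z$ is induced. Pivoting on an edge $xy$
of $Z$, with $x\in B$, therefore gives a cycle on the remaining vertices
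of $Z$ with the same value. If $x\in\{a,b\}$ or $y\in F$, then the new
basis still contains a basis of $F$. By minimality, $Z$ avoids $a$ and
$b$, and none of its columns is in $F$.

Thus each of the three or more columns of $Z$ is adjacent to $a$ or $b$.
We may assume that two of them are adjacent to $a$. The two-edge path
through $a$ splits $Z$ into two cycles, neither longer than $Z$, and one
of them is twisted. This is a shortest twisted cycle containing $a$,
which we have just ruled out.
\end{proof}

The submatrix on $Z$ displays a $U_{2,4}$-minor of $M_0$. By (a), every
element of $I$ is a row of $Z$. As $|I|=r(M)-2\ge2$, the rows of $Z$ are
exactly $I$, and $r(M)=4$.

Since $M_0$ has at least seven elements, some column $y$ is not in $Z$.
By (b), every such column is in a series pair. The other element of the
pair is a row with only one nonzero entry, so it is $a$ or $b$. Say that
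$\{a,y\}$ is a series pair, and let $K=M_0/a$. Then $K$ has rank three
and at least six elements, and arises by series extensions from a
$3$-connected nonbinary ternary matroid. That matroid is not $U_{2,4}$,
or else $K$ would have five elements. So it has rank three and equals
$K$. In particular, $b$ is in no series pair of $K$, and $y$ is the only
column outside $Z$.

Thus $K$ is a $3$-connected nonbinary ternary matroid on six elements,
so it is the rank-three whirl. Deleting a rim element from this whirl
leaves a binary matroid, while contracting one leaves a nonbinary
matroid. Hence $y$ is a spoke, and by (a) both elements of $I$ are
spokes. Let $e$ be the rim element that forms a triangle with $I$. This
triangle avoids $y$, so by orthogonality with $\{a,y\}$ it is also a
triangle of $M_0$. Therefore $e\in F$. But $M_0/e$ is nonbinary,
contradicting~(a).
\end{proof}

\section{Conclusion}\label{conclusion}

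It remains to check that the ten matroids are excluded minors, and that
there are no others with at most eight elements.

\subsection{The excluded minors}
We use the following facts from the appendix of~\cite{Oxley}. Neither
$F_7^-$ nor $P_8$ is representable in characteristic two. The matroid
$P_8$ is ternary and self-dual, and each of its single-element
contractions is isomorphic to the simple matroid $P_7$, obtained from
$\AG(2,3)$ by deleting two points. In particular, $P_8$ has no
triangles.

The matroid $\agde$ is the M\"obius--Kantor configuration. Its points
can be labeled by $\mathbb{Z}_8$ so that its triangles are the sets
$\{i,i+1,i+3\}$. Hence $\Delta(\agde)$ does not depend on the triangle
chosen.

\begin{prop}\label{necessary}
The ten matroids in Theorem~\ref{main} are excluded minors.
\end{prop}

\begin{proof}
Suppose that $\agde$ is represented over some field. We may place
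$0,1,2,5$ at the three unit vectors and $(1,1,1)$. Seven of the
triangles then place $3,4,6,7$ at $(1,1,0)$, $(0,1,x)$, $(x-1,x,x)$, and
$(1,0,1-x)$, for some $x$. The triangle $\{6,7,1\}$ gives $x^2-x+1=0$,
which has no solution in $\GF(5)$.

Thus none of $U_{2,5}$, $F_7$, $F_7^-$, $\agde$, and $P_8$ is
near-regular. The proper minors of the first four are ternary, and are
near-regular by Lemma~\ref{plane}. That lemma also applies to $P_7$, so
all proper minors of $P_8$ are near-regular. Duality and
Theorem~\ref{exchange} account for the other five matroids.
\end{proof}

\subsection{Case-analysis}

\begin{lem}\label{p8}
An eight-element excluded minor $M$ of rank four with no triangles is
isomorphic to $P_8$.
\end{lem}

\begin{proof}
Since $P_8$ satisfies the hypotheses, it suffices to show that they
determine $M$ up to isomorphism. The matroid $M$ is ternary. Each
single-element contraction is simple and near-regular, and has no
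four-point line, as $M$ has no $U_{3,5}$-restriction. Fix an element
$w$. By Lemma~\ref{plane}, $M/w$ consists of the points
in~\eqref{eight} other than $(1,0,0)$. So $M$ is represented over
$\GF(3)$ by
\[
w=(0,0,0,1),\quad v=(0,1,-1,0),\quad
a_t=(t,1,0,f(t)),\quad b_t=(t,0,1,g(t)),
\]
where $t\in\GF(3)$, and $f$ and $g$ are polynomials of degree at most
two. Changes of coordinates allow us to scale $f$ and $g$ together, to
translate $t$, and to add the same polynomial of degree at most one to
both.

Neither $\{a_0,a_1,a_2\}$ nor $\{b_0,b_1,b_2\}$ is a triangle, so $f$
and $g$ have degree two. No $\{a_t,b_t,v\}$ is a triangle, so $f-g$ has
no root. We may assume that $f$ is monic, and then $a_0+a_1+a_2=-w$.

Suppose that $g$ is monic. Then $f-g$ is a nonzero constant $k$, and
$b_t=a_t-kw$ in $M/v$. So $M/v$ has the three triangles $\{a_t,b_t,w\}$.
It has three more, obtained from $\{a_0,a_1,a_2\}$ by replacing $a_t$
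with $b_t$ for one value of $t$ if $k=-1$, or for two values if $k=1$.
Hence $M/v\cong F_7^-$, a contradiction.

Therefore $g$ has leading coefficient $-1$, and $g-f$ is a monic
quadratic with no root. Every such polynomial over $\GF(3)$ is a
translate of $t^2+1$. So we may assume that $f=t^2$ and $g=1-t^2$, and
$M$ is determined.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{necessary}, we need only show that every excluded
minor $M$ is listed. By Theorem~\ref{ternary}, we may assume that $M$ is
ternary. If $M$ has rank or corank at most three, then
Lemma~\ref{plane} shows that $M$ or $M^*$ is isomorphic to $F_7^-$ or
$\agde$.

Otherwise, Theorem~\ref{bound} shows that $M$ has eight elements and
rank four. If $M$ has a triad $X$, then $\nabla_X(M)$ is an
eight-element excluded minor of rank three. So
$\nabla_X(M)\cong\agde$, and $M\cong\Delta(\agde)$. If $M$ has no
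triad, then $M^*\cong P_8$ by Lemma~\ref{p8}, and hence $M\cong P_8$.
\end{proof}

\end{document}
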